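# Time-Dependent Gibbs Ensembles and Steady States of Weakly Monitored Many-Body Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A many-body system that is monitored at a small rate $\gamma$ is expected to remain in a Gibbs state whose temperature drifts slowly. We prove this for quantum lattice systems with local jump operators in any dimension, assuming ergodicity of the Hamiltonian. On the time scale $1/\gamma$, the Lindblad solution has vanishing relative entropy density with respect to a Gibbs state that obeys a closed rate equation. Single trajectories thermalize at the same temperature. The assumption is either the diagonal eigenstate thermalization hypothesis, with $\gamma\to0$ taken first, or its infinite-volume counterpart, which allows any order of limits. Both tolerate exponentially many nonthermal eigenstates. If there are no such exceptions, the heating rate changes sign once, and the jump operators are irreducible, then every initial state reaches one Gibbs state and stays there. No equilibration time, off-diagonal hypothesis or Liouvillian gap is assumed.

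---

Thermal states arise by different routes. A system attached to a heat bath inherits the bath temperature through detailed balance. An isolated system generates its own temperature, as explained by the eigenstate thermalization hypothesis (ETH) [1]. A continuously monitored system has neither detailed balance nor a conserved energy, so it is less clear why it should have a temperature at all.

Ashida, Saito and Ueda [2] argued from the ETH that such a system thermalizes along each quantum trajectory. They send $\gamma$ to zero at fixed size, and they assume equilibration between consecutive jumps, leaving its proof open. Their bound on energy fluctuations is an induction over a fixed number of jumps, whereas a change of temperature requires extensively many. Lange, Lenarčič and Rosch [3] derived rate equations for time-dependent generalized Gibbs ensembles by a projection argument, and these have been tested numerically [3,4]. Shirai and Mori [5] asked whether the thermodynamic and weak-dissipation limits commute in the steady state. They obtained a positive answer by an order-of-magnitude estimate that uses the off-diagonal ETH and a Liouvillian gap.

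Three questions remain. Does the Gibbs description survive in a macroscopic system, where the time between jumps tends to zero? Does it survive nonthermal eigenstates, such as many-body scars [6]? Do its errors accumulate at long times? We know of no earlier proof that answers them.

In this Letter we answer all three, with an ergodicity hypothesis on the Hamiltonian as the only dynamical input. We combine the relative entropy method [7,8] with a quantum form of Holley's free-energy argument [9]. The key observation is that the rate at which local jumps generate entropy is bounded below by a functional of the local state, which can be evaluated exactly in equilibrium at any temperature.

***Many-body dynamics under weak monitoring.—*** Consider a $d$-dimensional cubic torus of $N$ sites, each of dimension $D$. Let $Q^0=H,Q^1,\dots,Q^k$ be translation-invariant, finite-range Hermitian operators that commute with the Hamiltonian $H$. For example, $Q^1$ may be the particle number, and $k=0$ is allowed. The jump operators $L_{m,x}$ are the translates of finitely many local operators $L_m$. The averaged state obeys

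$$
\frac{d\rho}{dt}=\mathcal L\rho=-i[H,\rho]+\gamma\sum_{m,x}\Big(L_{m,x}\rho L_{m,x}^\dagger-\tfrac12\{L_{m,x}^\dagger L_{m,x},\rho\}\Big). \tag{1}
$$

We write $\rho_\tau$ for the solution at $t=\tau/\gamma$. An unlabeled limit is taken along a sequence with $N\to\infty$ and $\gamma\to0$.

On the infinite lattice, let $\mathcal A$ be the algebra of quasilocal observables and $\alpha_t$ the dynamics of $H$. A translation-invariant state $\nu$ has charge densities $q(\nu)$, with $q^0=e$, and entropy density $s(\nu)$. The jumps change the densities at the rate

$$
F^j(\nu)=\sum_m \mathrm{Re}\,\nu\big(L_m^\dagger[Q^j,L_m]\big). \tag{2}
$$

Let $\sigma_\lambda\propto e^{-\lambda\cdot Q}$, with $\lambda^0=\beta$, and let $p(\lambda)=\lim N^{-1}\log\mathrm{Tr}\,e^{-\lambda\cdot Q}$. The variational principle states that

$$
I_\lambda(\nu)=\lambda\cdot q(\nu)-s(\nu)+p(\lambda)\ge0 . \tag{3}
$$

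States with $I_\lambda=0$ are *equilibrium states* at $\lambda$. We call $\nu$ *thermal* if it maximizes $s$ at its own value of $q$.

An open set $U$ of parameters is *regular* if, on $U$:

- the equilibrium state $\omega_\lambda$ is unique;
- $p$ is $C^3$ and the susceptibility $\chi=\nabla^2p$ is positive definite;
- $\lambda\mapsto F(\omega_\lambda)$ is $C^1$.

Uniqueness and smoothness hold at high temperature in any dimension and at all temperatures in one dimension [10,11].

***Statistical ensemble.—*** Given a compact set $K$ of parameters, we assume one of two conditions.

**(E) Eigenstate form.** There are $\delta>0$ and spectral projections $\Pi_N$ of $H$ with $\mathrm{Tr}[\sigma_\lambda\Pi_N]\le e^{-\delta N}$ for $\lambda\in K$, such that every limit of translation-averaged eigenstates orthogonal to $\Pi_N$ is a mixture of thermal states. In this case we require $N\gamma/g_N\to0$, where $g_N$ is the smallest spacing of distinct levels.

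**(S) Stationary-state form.** There is $\delta>0$ such that every extreme point $\nu$ of the set of translation-invariant, $\alpha_t$-invariant states is thermal whenever $I_\lambda(\nu)<\delta$ for some $\lambda\in K$. In this case $N$ and $\gamma$ are unrelated.

We call the condition *strict* if it has no exceptions, that is, if $\Pi_N=0$ in (E) or every extreme point is thermal in (S). Strict (E) follows from the diagonal ETH and covers the order of limits of Ref. [2]. Strict (S) is the usual ergodic hypothesis of hydrodynamic limits [8]. Because (S) allows any sequence, it also covers $N\to\infty$ taken first.

**Theorem 1.** *Let $\lambda(\tau)$, $0\le\tau\le\tau_1$, be a solution in a regular set of*

$$
\frac{d\lambda}{d\tau}=-\chi(\lambda)^{-1}F(\omega_\lambda). \tag{4}
$$

*Assume (E) or (S), with $K$ the range of this solution. If $S(\rho_0\|\sigma_{\lambda(0)})=o(N)$, then*

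$$
\lim\ \sup_{0\le\tau\le\tau_1}\frac1N S\big(\rho_\tau\,\|\,\sigma_{\lambda(\tau)}\big)=0. \tag{5}
$$

Equation (4) is the rate equation of Ref. [3]. For the hard-core bosons of Ref. [2] on a ring with $L_x=n_x$, it says that the particle density is constant and that $de/d\tau$ is minus the thermal kinetic energy density.

The theorem holds at each time, without a time average. It also determines the von Neumann entropy density, which obeys $ds=\lambda\cdot dq$ although the environment has no temperature.

The hypothesis cannot be replaced by the weak ETH. In any translation-invariant chain, the eigenstates that deviate from equilibrium by more than $\epsilon$ have weight at most $e^{-\delta(\epsilon)N}$ [12]. Condition (E) asks that one exponent serve for all $\epsilon$. The Ising chain $H=\sum_x\sigma^z_x\sigma^z_{x+1}$ with $k=0$ and $L_x=\sigma_x^-$ shows that something more is needed. Its Gibbs states have zero magnetization, while Eq. (1) gives $\langle\sigma^z\rangle=e^{-\tau}-1$.

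***Long times and arbitrary initial states.—*** We now take $k=0$ and remove the restrictions on the time and the initial state. We call the jumps *irreducible* if the $L_{m,x}$, their adjoints and their iterated commutators with $H$ generate $\mathcal A$. Spontaneous emission, $L_x=\sigma_x^-$, is irreducible for every $H$.

**Theorem 2.** *Assume strict (E) or strict (S), and let the jumps be irreducible. Suppose that the equilibrium state $\omega_*$ at some $\beta_*\in\mathbb R$ is unique, and that every thermal $\nu$ has $F(\nu)>0$ if $e(\nu)<e(\omega_*)$ and $F(\nu)<0$ if $e(\nu)>e(\omega_*)$. Then*

$$
\lim_{\Theta\to\infty}\limsup\ \sup_{\rho_0}\ \sup_{\tau\ge\Theta}\frac1N S(\rho_\tau\|\sigma_{\beta_*})=0. \tag{6}
$$

*In particular, every sequence of steady states has $S(\rho_{\rm ss}\|\sigma_{\beta_*})=o(N)$.*

No smoothness is needed here, and phase transitions at other temperatures are allowed. Under strict (S), both orders of limits give the same local steady state, as proposed in Ref. [5], and the conclusion needs no Liouvillian gap.

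Suppose in addition that the interval between $\beta(0)$ and $\beta_*$ lies in a regular set. Then $\beta(\tau)\to\beta_*$ by Eq. (4), and the two theorems together give Eq. (5) with $\tau_1=\infty$. The errors of the time-dependent Gibbs ensemble therefore do not accumulate, as anticipated in Ref. [3].

***Application to single trajectories.—*** Let $\rho^{\mathcal M}_\tau$ be the state conditioned on the record $\mathcal M$ of any unraveling, so that $\mathbb E\rho_\tau^{\mathcal M}=\rho_\tau$. The record may include an initial eigenstate drawn from $\rho_0$. For a local Hermitian $O$, let $\bar O=N^{-1}\sum_xO_x$.

**Corollary.** *In the setting of Theorem 1,*

$$
\lim\ \sup_{\tau\le\tau_1}\mathbb E\,\mathrm{Tr}\Big[\rho_\tau^{\mathcal M}\big(\bar O-\omega_{\lambda(\tau)}(O)\big)^2\Big]=0. \tag{7}
$$

*In the setting of Theorem 2, the same holds with $\omega_*$ and the limits of Eq. (6).*

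*Suppose further, in Theorem 1, that $\rho_0$ is translation invariant and the unraveling is Markovian. Fix $\tau<\tau_1$, put $\omega=\omega_{\lambda(\tau)}$, and assume $T^{-1}\int_0^T\omega(O\alpha_t(O))\,dt\to\omega(O)^2$. Then at every single site,*

$$
\lim_{T\to\infty}\limsup\ \mathbb E\left|\frac1T\int_0^T\mathrm{Tr}\big[\rho^{\mathcal M}_{\tau+\gamma t}O_x\big]\,dt-\omega(O)\right|^2=0. \tag{8}
$$

Taking $\bar O=Q^j/N$ in Eq. (7) shows that the effective temperature of a trajectory converges in probability to the solution of Eq. (4). It also shows that the energy fluctuations within a trajectory remain subextensive after order $N$ jumps.

***Summary and discussion.—*** Ergodicity of the Hamiltonian suffices to keep a weakly monitored system thermal, with a temperature fixed by equilibrium expectation values. When the heating rate has a single stable zero, the same assumption without exceptions determines the long-time state for irreducible jumps.

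Like Refs. [2,5], the results are conditional. We do not verify (E) or (S) for a particular Hamiltonian, and we do not derive (S) from (E). The proofs give no rate of convergence. Collective jump operators, such as the cavity measurement of Ref. [2], are not covered, nor are integrable systems with infinitely many charges. Extending Theorem 1 through phase coexistence is a further open problem.

---

# Supplementary Materials

### Conventions and standard results

We regard a state on the torus as a state on $\mathcal A$ by cutting the torus open into a box around the origin and placing the tracial state outside. Limits of states are weak\* limits. Constants $C$ do not depend on $N$, $\gamma$ or $\rho_0$. We use the following facts [10].

**(F1)** The entropy density is affine and upper semicontinuous, and $s(\int\nu\,d\pi)=\int s(\nu)\,d\pi$. If translation-invariant torus states $\rho$ converge to $\omega$, subadditivity gives $I_\lambda(\omega)\le\liminf S(\rho\|\sigma_\lambda)/N$. The limit defining $p$ is locally uniform, and $q(\omega_\lambda)=-\nabla p$ on a regular set.

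**(F2)** The translation-invariant states form a Choquet simplex. Its extreme points are the ergodic states, in which block averages of local operators converge to constants in mean square. A unique equilibrium state is ergodic.

**(F3)** An equilibrium state at $\lambda$ is a KMS state at inverse temperature 1 for $\lambda\cdot Q$. In its GNS representation, with cyclic vector $\xi$, the modular operator $\Delta$ satisfies $-(\log\Delta)A\xi=[\lambda\cdot Q,A]\xi$ for local $A$. The space $\mathcal A\xi$ is a core for $\Delta^{1/2}$. A translation-invariant state of minimal energy density is a ground state.

**(F4)** For fixed $t\ge0$ and $A\in\mathcal A$, the Heisenberg evolution satisfies $\|e^{t\mathcal L^\dagger}A-\alpha_t(A)\|\to0$. For local $A$ this follows from Duhamel's formula, since the Lieb–Robinson bound makes $\sum_x\|[L_{m,x},\alpha_t(A)]\|$, and the same sum with $L^\dagger_{m,x}$, bounded in $N$. The general case follows by density.

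In proving the theorems we may take $\rho_0$ translation invariant and of full rank. Averaging over translations commutes with Eq. (1), preserves the mean charges, and changes the entropy by at most $\log N$. Admixing the maximally mixed state with weight $1/N$ changes the entropy and the charges by $O(1)$ at all times. The evolution preserves full rank.

### Entropy rate of local jumps

For a state $\nu$, an operator $A\in\mathcal A$ and $u>0$, define

$$
R_u(\nu;A)=\sup_{B\in\mathcal A}\big\{2\,\mathrm{Re}\,\nu(B^\dagger A)-u\,\nu(B^\dagger B)-\nu(BB^\dagger)\big\}, \tag{S1}
$$

$$
j_u(\nu;A)=R_u(\nu;A)-\frac{\nu(A^\dagger A)}{1+u},\qquad
\mathcal J(\nu;A)=\int_0^\infty j_u(\nu;A)\,du .
$$

Let $\mathcal J(\nu)=\sum_m\mathcal J(\nu;L_m)$. This type of variational formula is due to Pusz and Woronowicz and to Kosaki [13]. Choosing $B=A/(1+u)$ gives a lower bound, and dropping the last term of Eq. (S1) gives an upper bound:

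$$
-\frac{\|A\|^2}{(1+u)^2}\le j_u(\nu;A)\le\frac{\|A\|^2}{u(1+u)} . \tag{S2}
$$

Each $j_u$ is a supremum of continuous linear functionals of $\nu$. By Fatou's lemma, $\mathcal J$ is therefore convex, lower semicontinuous and bounded below.

For a full-rank density matrix with eigenvalues $p_a$, maximizing over each matrix element of $B$ gives

$$
R_u(\rho;A)=\sum_{a,b}\frac{|A_{ab}|^2p_b^2}{up_b+p_a}=\langle A\xi,(u+\Delta)^{-1}A\xi\rangle . \tag{S3}
$$

Here $\xi=\rho^{1/2}$ and $\Delta X=\rho X\rho^{-1}$, with the Hilbert–Schmidt inner product. Hence

$$
\mathcal J(\rho;A)=\sum_{a,b}|A_{ab}|^2p_b\log\frac{p_b}{p_a}
=-\mathrm{Tr}\big[(A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\})\log\rho\big].
$$

This is the rate of entropy change caused by the jump operator $A$. The Hamiltonian changes neither the entropy nor the charges, so exactly

$$
\frac{d}{d\tau}q(\rho_\tau)=F(\rho_\tau),\qquad \frac1N\frac{d}{d\tau}S(\rho_\tau)=\mathcal J(\rho_\tau). \tag{S4}
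$$

**Lemma 1.**

*(a) If $\nu$ is an equilibrium state at $\lambda$ and $A$ is local, then $\mathcal J(\nu;A)=\nu(A^\dagger[\lambda\cdot Q,A])$. In particular, $\mathcal J(\nu)=\lambda\cdot F(\nu)$.*

*(b) If $\nu$ is a ground state of $H$ with $F^0(\nu)>0$, or of $-H$ with $F^0(\nu)<0$, then $\mathcal J(\nu)=\infty$.*

*(c) If $\omega=\int\nu\,d\pi(\nu)$ for a probability measure $\pi$ on translation-invariant states, then $\mathcal J(\omega)\ge\int\mathcal J(\nu)\,d\pi(\nu)$.*

*Proof.* (a) We have $\nu(BB^\dagger)=\|\Delta^{1/2}B\xi\|^2$. By the core property in (F3), the last expression in Eq. (S3) therefore also gives $R_u(\nu;A)$. Integrating over $u$ yields $-\langle A\xi,(\log\Delta)A\xi\rangle$, which is the claim.

(b) It suffices to treat ground states of $H$. Let $\mathsf h\ge0$ generate $\alpha_t$ in the GNS representation. For some $m$, the spectral measure $\mu$ of $\mathsf h$ in $L_m\xi$ gives positive weight to $(0,\infty)$. Choose $\phi\in C_c^\infty(0,\infty)$ with $0\le\phi\le1$ and $\int\phi\,d\mu>0$.

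Smearing $\alpha_t(L_m)$ with the Fourier transform of $\phi/u$ gives an operator $B$ with $B\xi=\phi(\mathsf h)L_m\xi/u$ and $B^\dagger\xi=0$. Thus $R_u(\nu;L_m)\ge u^{-1}\int(2\phi-\phi^2)\,d\mu$, and the integral over $u$ diverges at zero.

(c) Fix $u$ and $A=L_m$. For local operators $B_1,\dots,B_n$, put

$$
c_i=B_i^\dagger A+A^\dagger B_i-uB_i^\dagger B_i-B_iB_i^\dagger .
$$

Let $Z_i$ be the average of the translates of $c_i$ over a cube of side $\ell$. Place the cubes so that the supports of the $Z_i$ are disjoint from one another and from those of $A,B_1,\dots,B_n$.

Let $\pi_0$ be the ergodic decomposition of $\omega$. Choose offsets $\epsilon_i\in(0,\epsilon)$ such that the numbers $\nu(c_i)+\epsilon_i$ are distinct for $\pi_0$-almost every $\nu$. Almost every choice works. Let $P_i$ be the joint spectral projection on which $Z_i+\epsilon_i$ is largest, with ties assigned to the lowest index.

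The $P_i$ are orthogonal, sum to one, and commute with $A$ and every $B_j$. Taking $B=\sum_iP_iB_i$ in Eq. (S1) therefore gives $R_u(\omega;A)\ge\omega(\sum_iP_ic_i)$.

By (F2), in almost every ergodic component $\nu$ one of the $P_i$ has probability tending to one as $\ell\to\infty$. Its index satisfies $\nu(c_i)\ge\max_j\nu(c_j)-\epsilon$. Dominated convergence and $\epsilon\to0$ give

$$
R_u(\omega;A)\ge\int\max_i\nu(c_i)\,d\pi_0\ge\int\max_i\nu(c_i)\,d\pi .
$$

The second inequality holds because, on a simplex, the extremal decomposition dominates every other decomposition on continuous convex functions. Let the $B_i$ exhaust a countable dense set, and then integrate over $u$. ∎

### Structure of time-averaged states

Let $\bar\rho$ be the average of $\rho_\tau$ over a window $[a,b]$. The window may depend on $N$, but its length is bounded away from zero.

**Lemma 2.** *Assume (E) or (S), and let $\bar\rho\to\omega$ along a subsequence. Then $\omega=\int\nu\,d\pi$, where $\nu$ is translation invariant and is a mixture of thermal states outside a set of measure*

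$$
w\le\delta^{-1}\limsup S(\bar\rho\|\sigma_\lambda)/N\qquad(\lambda\in K).
$$

*Under either strict condition, $w=0$.*

*Proof.* Write $\gamma\mathcal D$ for the dissipative part of Eq. (1). Averaging that equation gives

$$
i[H,\bar\rho]=\gamma\Big(\mathcal D\bar\rho-\frac{\rho_b-\rho_a}{b-a}\Big). \tag{S5}
$$

Assume (S). Paired with a fixed local operator, the right side is $O(\gamma)$ uniformly in $N$. Local operators form a core for the generator of $\alpha_t$, so $\omega$ is stationary. By Choquet's theorem it is a mixture of extreme stationary translation-invariant states. Every nonthermal one has $I_\lambda\ge\delta$, so (F1) gives $\delta w\le I_\lambda(\omega)$ and the claim.

Assume (E). Equation (S5) gives $\|[H,\bar\rho]\|_1\le C\gamma N$. Take a Schwartz function $\phi$ of integral one whose Fourier transform is supported in $(-1,1)$. The part of $\bar\rho$ that commutes with $H$ is

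$$
\bar\rho_{\rm d}=\int\phi(t)\,e^{-iHt/g_N}\bar\rho\,e^{iHt/g_N}dt ,
\qquad\text{so}\qquad \|\bar\rho_{\rm d}-\bar\rho\|_1\le C\gamma N/g_N\to0 .
$$

The state $\bar\rho_{\rm d}$ is a mixture of translation-averaged eigenstates. The exceptional ones have total weight $w_N=\mathrm{Tr}[\bar\rho\,\Pi_N]$. Monotonicity of relative entropy under the measurement $\{\Pi_N,1-\Pi_N\}$ gives

$$
S(\bar\rho\|\sigma_\lambda)\ge w_N\delta N-\log2 .
$$

Along a further subsequence, the distribution of the remaining eigenstates converges to a measure carried by their limit points. These are mixtures of thermal states by (E). ∎

### Derivation of the time-dependent Gibbs ensemble

We prove Theorem 1. Let

$$
r(\tau)=\lambda(\tau)\cdot q(\rho_\tau)-S(\rho_\tau)/N+p(\lambda(\tau)).
$$

This differs from the relative entropy density in Eq. (5) by a uniform $o(1)$. Equation (S4) gives $dr/d\tau=G_{\lambda(\tau)}(\rho_\tau)$, where

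$$
G_\lambda(\nu)=-\big[\chi(\lambda)^{-1}F(\omega_\lambda)\big]\cdot\big[q(\nu)-q(\omega_\lambda)\big]+\lambda\cdot F(\nu)-\mathcal J(\nu). \tag{S6}
$$

The functional $G_\lambda$ is concave and upper semicontinuous, and it is bounded above uniformly for $\lambda\in K$.

**Thermal states.** We first show that

$$
G_\lambda(\nu)\le C\,I_\lambda(\nu)\qquad\text{for thermal }\nu\text{ and }\lambda\in K. \tag{S7}
$$

Choose $\eta>0$ so that the closed $\eta$-neighborhood of $K$ is regular. By the inverse function theorem there is $\eta'>0$, uniform on $K$, with the following property. Whenever $|q(\nu)-q(\omega_\lambda)|<\eta'$, we have $q(\nu)=q(\omega_{\lambda'})$ for some $\lambda'$ with $|\lambda'-\lambda|<\eta$.

In that case $\nu=\omega_{\lambda'}$, because $\nu$ is thermal and the equilibrium state is unique. Use Lemma 1(a) and the expansion

$$
q(\omega_{\lambda'})-q(\omega_\lambda)=-\chi(\lambda)(\lambda'-\lambda)+O(|\lambda'-\lambda|^2).
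$$

The first-order terms in Eq. (S6) cancel, and

$$
G_\lambda(\omega_{\lambda'})=(\lambda'-\lambda)\cdot\big[F(\omega_\lambda)-F(\omega_{\lambda'})\big]+O(|\lambda'-\lambda|^2)=O(|\lambda'-\lambda|^2).
$$

On the other hand, positivity of $\chi$ gives

$$
I_\lambda(\omega_{\lambda'})=p(\lambda)-p(\lambda')-(\lambda-\lambda')\cdot\nabla p(\lambda')\ge c\,|\lambda'-\lambda|^2 .
$$

The remaining pairs $(\lambda,\nu)$ lie in the compact set $|q(\nu)-q(\omega_\lambda)|\ge\eta'$. There $I_\lambda(\nu)$ is positive and lower semicontinuous, hence bounded away from zero. Since $G_\lambda$ is bounded above, Eq. (S7) follows.

**Time-averaged states.** By Lemma 1(c) and (F1), Eq. (S7) extends to mixtures of thermal states. Apply the same two facts to the decomposition of Lemma 2. Every limit $\omega$ of $\bar\rho$ then satisfies $G_\lambda(\omega)\le CI_\lambda(\omega)+Cw$. By upper semicontinuity,

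$$
\limsup G_\lambda(\bar\rho)\le C\limsup S(\bar\rho\|\sigma_\lambda)/N. \tag{S8}
$$

**Iteration.** Divide $[0,\tau_1]$ into cells $[a,a+\theta]$. The parameter $\lambda$ enters $G_\lambda$ only through bounded continuous terms. Concavity therefore gives

$$
r(a+\theta)-r(a)\le\theta\,G_{\lambda(a)}(\bar\rho)+\theta\,\epsilon(\theta),
$$

where $\epsilon(\theta)\to0$ as $\theta\to0$, independently of $N$. Convexity of the relative entropy and $dr/d\tau\le C$ give

$$
S(\bar\rho\|\sigma_{\lambda(a)})/N\le r(a)+C\theta+o(1).
$$

Put $r_\infty=\limsup r$. Equation (S8) yields

$$
r_\infty(a+\theta)\le(1+C\theta)\,r_\infty(a)+\theta\,[\epsilon(\theta)+C\theta].
$$

Since $r_\infty(0)=0$, iteration over the cells and the bound $dr/d\tau\le C$ within each cell give

$$
\limsup\ \sup_{\tau\le\tau_1}r(\tau)\le\tau_1e^{C\tau_1}[\epsilon(\theta)+C\theta]+C\theta .
$$

Letting $\theta\to0$ proves Theorem 1. ∎

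### Derivation of the long-time limit

We prove Theorem 2. Now $r(\tau)=S(\rho_\tau\|\sigma_{\beta_*})/N$, so that

$$
\frac{dr}{d\tau}=-Y(\rho_\tau),\qquad Y=\mathcal J-\beta_*F .
$$

Take any subsequence, any initial states, and any $\Theta_N\to\infty$. Denote the average over $\tau\in[0,\Theta_N]$ by an overline. The first three steps prove $\bar r\to0$, for which it suffices to work along further subsequences.

#### Local state

We claim that every thermal state has $Y(\nu)\ge0$, with equality only at $\omega_*$. There are three cases.

- If $e(\nu)=e(\omega_*)$, then $\nu=\omega_*$, and $Y=0$ by Lemma 1(a).
- If $e(\nu)\ne e(\omega_*)$ is an extreme value of the energy density, then $Y=\infty$ by (F3) and Lemma 1(b).
- Otherwise the maximal entropy density, which is concave in $e$, has a supporting line of some slope $\beta$ at $e(\nu)$. So $\nu$ is an equilibrium state at $\beta$, and $Y(\nu)=(\beta-\beta_*)F(\nu)$. By concavity and the uniqueness of $\omega_*$, the difference $\beta-\beta_*$ has the strict sign of $e(\omega_*)-e(\nu)$. So does $F(\nu)$, and hence $Y>0$.

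By Lemma 1(c), the claim extends to mixtures of thermal states. By Lemmas 1(c) and 2, it then extends to all limits of time-averaged states.

Equation (S4) gives

$$
|F(\bar\rho)|\le C/\Theta_N,\qquad \mathcal J(\bar\rho)\le\overline{\mathcal J(\rho_\tau)}\le(\log D)/\Theta_N . \tag{S9}
$$

Any limit $\omega$ of $\bar\rho$ thus has $F(\omega)=0$ and $Y(\omega)\le0$. Therefore $\bar\rho\to\omega_*$, and $\mathcal J(\omega_*)=\beta_*F(\omega_*)=0$.

#### Convergence of the modular flow

Local convergence does not fix the entropy, because information could remain in nonlocal correlations. We exclude this by using the fact that Eq. (S9) saturates lower semicontinuity. The argument is modeled on Petz's analysis of equality in the monotonicity of relative entropy [14].

By equicontinuity and separability, we may assume that

$$
R_u(A)=\lim\overline{R_u(\rho_\tau;A)}
$$

exists for all $u>0$ and $A\in\mathcal A$. Put $R_u^*(A)=R_u(\omega_*;A)$. Both are bounded quadratic forms in $A$, continuous in $u$, and Eq. (S1) gives $R_u\ge R_u^*$. The set

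$$
\mathcal B=\{A\in\mathcal A:\ R_u(A)=R_u^*(A)\text{ for all }u>0\}
$$

is therefore a closed linear subspace. We show that $\mathcal B=\mathcal A$.

*(i) Jump operators.* Equation (S9), Fatou's lemma and $\mathcal J(\omega_*)=0$ give $\sum_m\int_0^\infty(R_u-R_u^*)(L_m)\,du\le0$. Hence $L_m\in\mathcal B$, and $L_{m,x}\in\mathcal B$ by translation invariance.

*(ii) Adjoints.* Substituting $B^\dagger=A/u-B'/u^2$ in Eq. (S1) gives, for every state,

$$
R_u(\nu;A^\dagger)=\frac{\nu(AA^\dagger)}{u}-\frac{\nu(A^\dagger A)}{u^2}+\frac{R_{1/u}(\nu;A)}{u^3}.
$$

So $\mathcal B$ is closed under adjoints.

*(iii) Products.* Let $\xi_N$ and $\Delta_N$ be the objects in Eq. (S3) for $\rho_\tau$, with the inner product averaged over $\tau$. Let $\xi$ and $\Delta$ belong to $\omega_*$. Write

$$
A_s^N=\rho_\tau^{is}A\rho_\tau^{-is},\qquad A_s=\alpha_{-\beta_*s}(A),
$$

so that $\Delta_N^{is}A\xi_N=A_s^N\xi_N$ and $\Delta^{is}A\xi=A_s\xi$. We claim that

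$$
A\in\mathcal B\iff\|(A_s^N-A_s)\xi_N\|\to0\quad\text{for all }s\in\mathbb R. \tag{S10}
$$

Let $A\in\mathcal B$. The Cauchy–Schwarz inequality for the nonnegative form $R_u-R_u^*$ shows that, for every $B\in\mathcal A$,

$$
\langle B\xi_N,f(\Delta_N)A\xi_N\rangle\to\langle B\xi,f(\Delta)A\xi\rangle \tag{S11}
$$

when $f(x)=(u+x)^{-1}$. This also holds for constant $f$, and hence by density for all continuous $f$ on $[0,\infty]$.

The spectral measure of $\Delta$ in $A\xi$ has no mass at $0$ or $\infty$. The spectral measures of $\Delta_N$ in $A\xi_N$ are therefore tight in $(0,\infty)$, and Eq. (S11) extends to bounded continuous $f$ on $(0,\infty)$. Taking $f(x)=x^{is}$ and $B=A_s$ gives the right side of Eq. (S10).

Conversely, the right side gives convergence of the characteristic functions of $\log\Delta_N$ in $A\xi_N$. Lévy's continuity theorem then gives $A\in\mathcal B$.

Now let $A,B\in\mathcal B$ and write

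$$
\big[(AB)^N_s-A_sB_s\big]\xi_N=(A_s^N-A_s)B_s^N\xi_N+A_s(B_s^N-B_s)\xi_N .
$$

The second term tends to zero. For the first, take $f\in C_c^\infty(0,\infty)$ and write $x^{-1/2}f(x)=\int\phi(t)x^{it}dt$ with $\phi\in L^1$. Comparing matrix elements gives

$$
f(\Delta_N)B_s^N\xi_N=\xi_NB',\qquad B'=\int\phi(t)B^N_{s+t}\,dt,\qquad\|B'\|\le\|\phi\|_1\|B\| .
$$

The norm of the first term is thus at most

$$
\|\phi\|_1\|B\|\,\|(A_s^N-A_s)\xi_N\|+2\|A\|\,\|(1-f(\Delta_N))B\xi_N\| .
$$

The first summand tends to zero. By tightness, the limit of the second can be made arbitrarily small by the choice of $f$. So $AB\in\mathcal B$.

*(iv) Time evolution.* Let $A\in\mathcal B$ and $t\ge0$. Put $A'=\alpha_{-t}(A)$ and $\Phi=e^{t\mathcal L^\dagger}$. By (F4), $\Phi(A')\to A$ and $\Phi(A'^\dagger A')\to A^\dagger A$ in norm.

For any state $\rho$, the Kadison–Schwarz inequality makes the form

$$
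(B,B')\mapsto\rho\big(\Phi(B^\dagger B')-\Phi(B)^\dagger\Phi(B')\big)
$$

nonnegative. Its value at $(A',A')$ is $o(1)$, uniformly in $\rho$. In the supremum defining $R_u(\rho\circ\Phi;A')$, only operators with $\rho(\Phi(B^\dagger B))\le4\|A\|^2/u^2$ matter. For these, the Cauchy–Schwarz inequality gives

$$
\rho(\Phi(B^\dagger A'))=\rho(\Phi(B)^\dagger A)+o(1).
$$

Applying Kadison–Schwarz to the two quadratic terms of Eq. (S1), we obtain

$$
R_u(\rho\circ\Phi;A')\le R_u(\rho;A)+o(1).
$$

Set $\rho=\rho_\tau$, so that $\rho\circ\Phi=\rho_{\tau+\gamma t}$, and average over $\tau$. The shift of the window contributes $O(\gamma t/\Theta_N)$. Since $\omega_*$ is stationary,

$$
R_u(A')\le R_u(A)=R_u^*(A)=R_u^*(A').
$$

Thus $A'\in\mathcal B$. Differentiating at $t=0$ shows that $[H,A]\in\mathcal B$ for every local $A\in\mathcal B$.

By (i)–(iv) and irreducibility, $\mathcal B=\mathcal A$.

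#### Entropy

We now test the state against the replacement of a block by a Gibbs state. This follows the proofs of local thermodynamic stability [15]. A related argument for Lindbladians with detailed balance appears in Ref. [16].

Fix a cube $X$ of side $\ell$. Let $H_X$ contain the terms of $H$ inside $X$, and let $\sigma_X=e^{-\beta_*H_X}/Z_X$. The channel $\Psi\rho=\sigma_X\otimes\mathrm{Tr}_X\rho$ satisfies $\Psi^2=\Psi$ and has finitely many Kraus operators $V_i$ on $X$. The quantity $\mathcal J_X(\rho)=\sum_i\mathcal J(\rho;V_i)$ is the derivative of $S$ at $\rho$ in the direction $\Psi\rho-\rho$.

Put $\rho'=(\rho+\Psi\rho)/2$. Concavity and the mixing bound for the entropy give

$$
S(\Psi\rho)-S(\rho')\le\mathcal J_X(\rho'),\qquad S(\rho')\le\tfrac12S(\rho)+\tfrac12S(\Psi\rho)+\log2 .
$$

Hence $S(\Psi\rho)-S(\rho)\le2\mathcal J_X(\rho')+2\log2$. We split the integral defining $\mathcal J_X(\rho')$ at $u=\epsilon$.

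For $u<\epsilon$, note that $V_i\rho'V_i^\dagger\le\Psi\rho'=\Psi\rho\le2\rho'$. Equation (S3) then gives

$$
R_u(\rho';V_i)\le\|\rho'^{-1/2}V_i\rho'^{1/2}\|^2\le2 .
$$

For $u>\epsilon$, convexity bounds $j_u(\rho';V_i)$ by the mean of its values at $\rho$ and $\Psi\rho$. Since $\mathcal J_X(\Psi\rho)=0$, the lower bound in Eq. (S2) gives $\sum_i\int_\epsilon^\infty j_u(\Psi\rho;V_i)\,du\le C_X\epsilon$. Altogether,

$$
S(\Psi\rho)-S(\rho)\le\sum_i\int_\epsilon^\infty j_u(\rho;V_i)\,du+C_X\epsilon+2\log2 .
$$

Average this inequality over $\rho=\rho_\tau$ and take the limit. Since $V_i\in\mathcal B$, dominated convergence with Eq. (S2) replaces $\rho$ by $\omega_*$ in the integral. Then let $\epsilon\to0$ and apply Lemma 1(a):

$$
\begin{aligned}
\limsup\overline{S(\Psi\rho_\tau)-S(\rho_\tau)}&\le\beta_*\sum_i\omega_*(V_i^\dagger[H,V_i])+2\log2\\
&=\beta_*\big[\mathrm{Tr}\,\sigma_XH_X-\omega_*(H_X)\big]+O(\ell^{d-1}).
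\end{aligned}
$$

We have $S(\Psi\rho)-S(\rho)=S(\sigma_X)-S(X|X^c)_\rho$, where the last term is the conditional entropy. Therefore

$$
\liminf\overline{S(X|X^c)}\ge\log Z_X+\beta_*\omega_*(H_X)-O(\ell^{d-1})=\ell^d\big[p(\beta_*)+\beta_*e(\omega_*)\big]+o(\ell^d).
$$

Pack the torus with $n=N/\ell^d+o(N)$ disjoint translates of $X$. The chain rule, strong subadditivity and translation invariance give $S(\rho_\tau)\ge n\,S(X|X^c)$. Letting $\ell\to\infty$ yields

$$
\liminf\overline{S(\rho_\tau)}/N\ge p(\beta_*)+\beta_*e(\omega_*).
$$

Since $e(\bar\rho)\to e(\omega_*)$, this proves $\bar r\to0$.

#### Removal of the time average

The subsequence, the initial states and $\Theta_N\to\infty$ were arbitrary. So for every $\epsilon>0$ there is a fixed $\Theta$ such that the average of $r$ over $[0,\Theta]$ is at most $\epsilon$, for all large $N$ and all initial states. Hence $r(a)\le\epsilon$ for some $a\in[0,\Theta]$. By convexity of $Y$,

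$$
r(\Theta)\le\epsilon-(\Theta-a)\,Y(\bar\rho),
$$

where $\bar\rho$ is now the average over $[a,\Theta]$.

Along a subsequence with $\Theta-a\to0$, the last term contributes at most $o(1)$, because $Y$ is bounded below. Along a subsequence with $\Theta-a$ bounded away from zero, the first step and lower semicontinuity give $\liminf Y(\bar\rho)\ge0$. Thus $\limsup\sup_{\rho_0}r(\Theta)\le\epsilon$.

For $\tau\ge\Theta$, apply this bound with $\rho_{\tau-\Theta}$ as the initial state. This proves Theorem 2. ∎

### Thermalization of single trajectories

We prove the Corollary. Take any sequence of times converging to $\tau\le\tau_1$. By Theorem 1 and (F1), every limit of the translation-averaged states has $I_{\lambda(\tau)}=0$, so it equals $\omega=\omega_{\lambda(\tau)}$.

Put $c=\omega(O)$, and let $O^{(\ell)}$ be the average of the translates of $O$ over a cube of side $\ell$. Operator convexity of the square gives

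$$
\mathbb E\,\mathrm{Tr}\big[\rho^{\mathcal M}_\tau(\bar O-c)^2\big]=\mathrm{Tr}\big[\rho_\tau(\bar O-c)^2\big]\le\frac1N\sum_x\mathrm{Tr}\big[\rho_\tau(O_x^{(\ell)}-c)^2\big].
$$

The right side converges to $\omega((O^{(\ell)}-c)^2)$, which vanishes as $\ell\to\infty$ by (F2). The sequence of times was arbitrary and $\lambda\mapsto\omega_\lambda$ is continuous, so Eq. (7) follows. The same argument applies to Theorem 2.

For Eq. (8), define

$$
y(t)=\mathrm{Tr}\big[\rho^{\mathcal M}_{\tau+\gamma t}(O_x-c)\big],\qquad W_v=\int_0^ve^{t\mathcal L^\dagger}(O_x-c)\,dt .
$$

Conditioning on the record up to the earlier of two times gives

$$
\begin{aligned}
\mathbb E\Big(\frac1T\int_0^Ty\,dt\Big)^2&=\frac2{T^2}\int_0^T\mathbb E\Big[y(t)\,\mathrm{Tr}\big(\rho^{\mathcal M}_{\tau+\gamma t}W_{T-t}\big)\Big]dt\\
&\le\frac{4\|O\|}{T^2}\int_0^T\big(\mathrm{Tr}\,\rho_{\tau+\gamma t}W_{T-t}^2\big)^{1/2}dt .
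\end{aligned}
$$

By (F4) and local convergence, $\mathrm{Tr}\,\rho_{\tau+\gamma t}W_v^2$ tends to $\omega\big([\int_0^v\alpha_{t'}(O-c)\,dt']^2\big)$. The assumption on the autocorrelation and the mean ergodic theorem make this $o(v^2)$. Letting $T\to\infty$ proves Eq. (8). ∎
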